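# An exact localisation principle for one-scale H-measures

Claude

*Autonomous unpublished manuscript*

## Abstract

Antonić, Erceg and Lazar proved that the one-scale H-measure of solutions to a linear system with continuous coefficients is annihilated by a symbol. If the characteristic lengths of the system and of the measure are not comparable, that symbol may vanish on a whole sphere of the compactified Fourier space.

We determine exactly which measures are generated by solutions: they are those whose density lies in an explicit convex cone. The result covers the entire phase space, any number of characteristic lengths, and bounded coefficients of vanishing mean oscillation. We show that this class of coefficients is optimal. For sequences which do not concentrate, we obtain an exact description with arbitrary bounded measurable coefficients. A necessary and sufficient condition for compactness by compensation follows.

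**Keywords:** one-scale H-measure, localisation principle, vanishing mean oscillation, compactness by compensation

**Mathematics subject classification:** 35A27, 35B27, 35S05, 42B20

**Contents.** 1. Introduction. 2. Overview of one-scale H-measures. 3. Characteristic cones. 4. Localisation principle. 5. Some applications. References.

## 1. Introduction

### Overview

The failure of strong convergence in $L^2$ can be recorded by measures on phase space. The H-measures of Tartar [17] and Gérard [6] record the directions of high frequencies. Semiclassical measures [7, 11] record the frequencies of a prescribed size $1/\omega_n$. Tartar's one-scale H-measures [18, 19] contain both. A *localisation principle* is a constraint which a linear system, satisfied by the sequence, imposes on the measure.

Extending a result of Tartar, Antonić, Erceg and Lazar [2] proved such a principle for systems with continuous coefficients and one characteristic length $(\varepsilon_n)$. Antonić and Erceg [1] later carried the theory over to $L^p$, where the measures become distributions. For measures without a characteristic length, Panov [12] and Lazar and Mitrović [9] allow discontinuous coefficients, at the price of extra integrability of the sequence. Pseudodifferential constraints are treated in [10, 13].

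The principle of [2] leaves three questions. What happens on the sphere where its symbol degenerates, when $\varepsilon_n/\omega_n$ tends to $0$ or $\infty$? Are there further constraints? How rough may the coefficients be? We answer them as follows.

1. For bounded coefficients of vanishing mean oscillation (VMO), a measure is generated by solutions **if and only if** its density lies in an explicit convex cone (Theorems 1 and 2). Each equation may have its own order and several characteristic lengths. Even for constant coefficients, the condition cannot in general be written as $\mathbf p\mu=0$.
2. For sequences which do not concentrate, an exact description holds for all bounded measurable coefficients (the same theorems).
3. For general sequences, VMO cannot be weakened. If $d\ge2$, every bounded real function outside VMO is the only variable coefficient of an elliptic system with a non-compact sequence of solutions (Theorem 3).

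Several ingredients are borrowed. The algebraic inequality of Lemma 3 and the use of plane waves come from Tartar's quadratic theorem [16]. Following the joint limits of several symbols is an idea found in [13, 19]. The relation between VMO [14] and commutators is due to Coifman, Rochberg and Weiss [5] and Uchiyama [20]. It was applied to elliptic equations in [4], and to the first commutation lemma in [3].

Section 2 recalls the known principle. Section 3 introduces the cones and some lemmata, and Section 4 contains the main theorems. In Section 5 we return to the system of [2], and discuss compactness by compensation and the spaces $L^p$.

### Notation

Throughout, $\Omega\subseteq\mathbb R^d$ is open, and functions on $\Omega$ are extended by zero. We write $a\cdot b=\sum a_i\bar b_i$, $a\otimes b=[a_i\bar b_j]$ and $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The Fourier transform is $\hat v(\xi)=\int e^{-2\pi i\xi\cdot x}v(x)\,dx$, and $\mathcal A_\psi v=(\psi\hat v)^\vee$. The norms of $L^2(\mathbb R^d)$ and $L^p(\mathbb R^d)$ are $\|\cdot\|$ and $\|\cdot\|_p$, where always $1<p<\infty$. A *local null sequence* in an open set converges weakly to zero and is supported in a fixed compact subset of that set.

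Cubes are open, with sides parallel to the axes. With $b_I$ the mean of $b$ over a cube $I$, put
$$[b]_U=\sup_{I\subseteq U}\frac1{|I|}\int_I|b-b_I|,\qquad \eta_b(x)=\inf\{[b]_U:\ U\text{ a cube},\ x\in U\Subset\Omega\}.$$
Thus $b\in \mathrm{VMO}_{\rm loc}(\Omega)$ means $\eta_b\equiv0$. If $\chi$ is Lipschitz, then $[\chi(b)]_U\le2\,{\rm Lip}(\chi)[b]_U$.

Results of [2] are numbered as in its 2015 arXiv version.

## 2. Overview of one-scale H-measures

### The measures

Let $K=[0,\infty]\times S^{d-1}$, with points $\zeta=(s,e)$. We identify $\xi\neq0$ with $(|\xi|,\xi/|\xi|)\in K$. Fix a sequence $\omega_n\to0^+$.

If $u_n\rightharpoonup0$ in $L^2_{\rm loc}(\Omega;\mathbb C^r)$, then along a subsequence there is a non-negative hermitian matrix Radon measure $\mu$ on $\Omega\times K$ such that
$$\lim_n\int\widehat{\varphi_1u_n}\otimes\widehat{\varphi_2u_n}\;\psi(\omega_n\xi)\,d\xi=\int\varphi_1\bar\varphi_2\,\psi\,d\mu \tag{2.1}$$
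for all $\varphi_1,\varphi_2\in C_c(\Omega)$ and $\psi\in C(K)$ [2, Theorem 6]. This is the *one-scale H-measure*; our $\mu$ is the transpose of the one in [2].

We always write $\mu=M\,{\rm tr}\,\mu$, so that $M\ge0$ and ${\rm tr}\,M=1$. By $\sigma$ we denote the projection of ${\rm tr}\,\mu$ to $\Omega$. Taking $\psi=1$ shows that $|u_n|^2dx\to\sigma$ vaguely.

### The known localisation principle

Let $(\varepsilon_n)$ be bounded and positive, and let $0\le l\le m$. The system studied in [2] is
$$\sum_{l\le|\alpha|\le m}\varepsilon_n^{|\alpha|-l}\partial_\alpha(A_n^\alpha u_n)=f_n,\qquad 
\frac{\widehat{\varphi f_n}}{1+\sum_{j=l}^m\varepsilon_n^{j-l}|\xi|^j}\to0\ \text{ in }L^2\quad(\varphi\in C_c^\infty(\Omega)). \tag{2.2}$$
For a tuple $B=(B^\alpha)$ of $q\times r$ matrices put
$$\mathbf p_1(B,t,e)=\sum_{l\le|\alpha|\le m}\frac{t^{|\alpha|-l}}{1+t^{m-l}}(2\pi ie)^\alpha B^\alpha,$$
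extended by continuity to $t\in[0,\infty]$. Theorems 10 and 11 of [2] can be restated as follows.

**Theorem I.** *Let continuous $A_n$ converge locally uniformly to $A$, and let $\varepsilon_n/\omega_n\to c\in[0,\infty]$. The measure of a weakly null sequence satisfying (2.2) obeys $\mathbf p_1(A(x),cs,e)\mu=0$ wherever $cs$ is not of the form $0\cdot\infty$. If $l=m$ or $\inf\varepsilon_n>0$, then $\mathbf p_1(A(x),\infty,e)\mu=0$ everywhere.*

So for $l<m$ and $\varepsilon_n\to0$, nothing is asserted on $\{s=\infty\}$ if $c=0$, or on $\{s=0\}$ if $c=\infty$ [2, Remark 7]. For $\omega_n=\varepsilon_n$ there is a converse [2, Theorem 9]: a given sequence whose measure is annihilated by the symbol satisfies (2.2).

### A first example

**Example 1.** Let $d=1$ and $c=0$, and consider $2\pi i\,u_n^2-\varepsilon_n\partial_xu_n^1=f_n$. The kernel of the symbol is the line $\lambda_2=te\lambda_1$. All frequencies $t/\varepsilon_n$ with $t>0$ are sent to $s=\infty$, so there these lines are mixed.

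By Corollary 2 below, the densities occurring at $(\infty,e)$ are exactly the real non-negative matrices of trace one with $eM_{12}\ge0$. One of them is $I/2$, so no non-zero symbol annihilates them all. There is nevertheless a constraint, and it involves an inequality.

## 3. Characteristic cones

### Systems with several characteristic lengths

Let $\mathbb B$ be the Euclidean space of tuples $B=(B^\alpha)_{|\alpha|\le m}$ of complex $q\times r$ matrices. Let $A\in L^\infty_{\rm loc}(\Omega;\mathbb B)$; we fix a locally bounded Borel representative. Let $\kappa_{n,0},\dots,\kappa_{n,m}$ be non-negative diagonal $q\times q$ matrices with invertible sum. Put
$$P_nu=\sum_{|\alpha|\le m}\kappa_{n,|\alpha|}\partial_\alpha(A^\alpha u),\qquad w_n(\xi)=\sum_{j=0}^m\kappa_{n,j}\langle\xi\rangle^j.$$
We call $(u_n)$ a *sequence of solutions* if $u_n\rightharpoonup0$ in $L^2_{\rm loc}(\Omega;\mathbb C^r)$ and
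$$\mathcal A_{w_n^{-1}}(\varphi P_nu_n)\to0\ \text{ in }L^2\qquad(\varphi\in C_c^\infty(\Omega)). \tag{3.1}$$

System (2.2) corresponds to $\kappa_{n,j}=\varepsilon_n^{j-l}I$ for $j\ge l$, and $\kappa_{n,j}=0$ otherwise. Indeed, $w_n$ is then uniformly comparable to the denominator in (2.2). Coefficients $A_n\to A$ in $L^\infty_{\rm loc}$ are also covered, since $(A_n-A)u_n\to0$ in $L^2_{\rm loc}$, and such a term does not affect (3.1).

The relative sizes of the terms at frequency $|\xi|=\rho$ are
$$\theta_n(\rho)=\big(w_n^{-1}\kappa_{n,j}\langle\rho\rangle^j\big)_{j=0}^m\in\Theta,$$
where $\Theta$ is the compact set of tuples of non-negative diagonal matrices with sum $I$. Define the symbol
$$\mathbf p(B,\theta,e)=\sum_{|\alpha|\le m}\theta_{|\alpha|}(2\pi ie)^\alpha B^\alpha .$$

Let $T\subseteq[0,\infty]\times\Theta$ be the compact set of all limits of $(\omega_{n_k}\rho_k,\theta_{n_k}(\rho_k))$ with $n_k,\rho_k\to\infty$. To construct whole sequences of solutions we shall assume that
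$$\text{every }(s,\theta)\in T\text{ equals }\lim_n(\omega_n\rho_n,\theta_n(\rho_n))\text{ for some }\rho_n\to\infty. \tag{3.2}$$
This always holds after passing to a subsequence, which may shrink $T$. It suffices to make the closures of the curves $\{(1/\rho,\omega_n\rho,\theta_n(\rho)):\rho\ge1\}$ converge in the Hausdorff metric of $[0,1]\times[0,\infty]\times\Theta$.

### The cones

For compact $\mathcal B\subseteq\mathbb B$ and $\zeta=(s,e)\in K$ put
$$\Lambda(\mathcal B,\zeta)=\bigcup\{\ker\mathbf p(B,\theta,e):B\in\mathcal B,\ (s,\theta)\in T\},$$
$$\mathcal C(\mathcal B,\zeta)=\Big\{\text{finite sums }\sum\lambda_j\otimes\lambda_j:\ \lambda_j\in\Lambda(\mathcal B,\zeta)\Big\}.$$
The convex cone $\mathcal C(\mathcal B,\zeta)$ is closed, since its section $\{{\rm tr}=1\}$ is the convex hull of a compact set.

The *essential cluster set* $\mathcal E(x)$ consists of those $B$ for which
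$$\{y:|y-x|<\delta,\ |A(y)-B|<\delta\}$$
has positive measure for every $\delta>0$. It is compact, and it equals $\{A(x)\}$ at points of continuity. By a finite covering argument, every neighbourhood of $\mathcal E(x)$ contains $A(y)$ for almost all $y$ sufficiently close to $x$.

The graph of $\mathcal E$ is closed. Hence, by Carathéodory's theorem, so are the graphs of $\mathcal C(\mathcal E(x),\zeta)$ and $\mathcal C(\{B\},\zeta)$. All conditions below therefore define measurable sets.

### Preliminary lemmata

A *Mikhlin family* is a family of symbols satisfying $|\partial^\beta\psi(\xi)|\le C_\beta|\xi|^{-|\beta|}$ for all $\beta$, with common constants. We use two classical facts, in which $C$ is common to the family.

* The operators $\mathcal A_\psi$ are uniformly bounded on $L^p$. Off the diagonal they have convolution kernels with $|\Gamma(z)|+|z||\nabla\Gamma(z)|\le C|z|^{-d}$ [15, Chapter VI].
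* One has $\|[b,\mathcal A_\psi]v\|_p\le C[b]_{\mathbb R^d}\|v\|_p$ ([5]; [8, Section 3.5]).

Let $\mathcal D(K)$ consist of the smooth functions on $\mathbb R^d\setminus\{0\}$ which are homogeneous of degree zero near $0$ and near $\infty$. For $\psi\in\mathcal D(K)$ the symbols $\psi(\omega_n\cdot)$ form a Mikhlin family, and we write $\Psi_n=\mathcal A_{\psi(\omega_n\cdot)}$.

Each diagonal entry $w$ of $w_n$ satisfies $|\partial^\beta w|\le C_\beta w\langle\xi\rangle^{-|\beta|}$. Hence the symbols
$$\Phi_{n,\alpha}(\xi)=w_n(\xi)^{-1}\kappa_{n,|\alpha|}(2\pi i\xi)^\alpha$$
form a Mikhlin family too. For $v$ compactly supported in $\Omega$ put
$$\mathcal P_nv=\mathcal A_{w_n^{-1}}P_nv=\sum_\alpha\mathcal A_{\Phi_{n,\alpha}}(A^\alpha v).$$
Replacing $A$ by a constant $B$ gives the multiplier $\mathcal P_n^B$ with symbol
$$\mathbf p_n(B,\xi)=\mathbf p\big(B,\theta_n(|\xi|),\xi/\langle\xi\rangle\big).$$
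With $C_0=\sum_{|\alpha|\le m}(2\pi)^{|\alpha|}$ we have
$$\|\mathcal P_n^Bv-\mathcal P_nv\|\le C_0\big\||A-B|\,v\big\|. \tag{3.3}$$

By the Rellich theorem, a local null sequence in $L^p$ satisfies $\mathcal A_{1/\langle\xi\rangle}v_n\to0$ in $L^p$. In particular, bounded frequencies are negligible.

**Lemma 1.** *For $u_n\rightharpoonup0$ in $L^p_{\rm loc}$, the convergence (3.1) in $L^p$ is equivalent to $\mathcal P_n(\varphi u_n)\to0$ in $L^p$ for all $\varphi\in C_c^\infty(\Omega)$.*

*Dem.* By the Leibniz rule, the difference of the two expressions is a finite linear combination of the terms
$$\mathcal A_{w_n^{-1}\kappa_{n,|\alpha|}\xi^{\alpha-\beta}}\big((\partial_\beta\varphi)A^\alpha u_n\big),\qquad 0\ne\beta\le\alpha.$$
After multiplication by $\langle\xi\rangle$ these symbols form a Mikhlin family, so every term tends to zero. **Q.E.D.**

**Lemma 2.** *Let $(\psi_n)$ be a Mikhlin family, $b\in L^\infty(\mathbb R^d)$, and $(v_n)$ a local null sequence in $L^p$.*

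*(i) If $(v_n)$ is local in a cube $U$, then $\mathcal A_{\psi_n}v_n\to0$ in $L^p(\mathbb R^d\setminus U)$.*

*(ii) In the same situation,*
$$\limsup_n\|[b,\mathcal A_{\psi_n}]v_n\|_p\le C[b]_U\limsup_n\|v_n\|_p,$$
*with $C$ independent of $U$, $b$ and $(v_n)$.*

*(iii) If $(v_n)$ is local in $\Omega$ and $\eta_b\equiv0$ on $\Omega$, then $[b,\mathcal A_{\psi_n}]v_n\to0$ in $L^p$.*

*Dem.* (i) For $x\notin U$, the kernels $\Gamma_n(x-\cdot)$ are bounded and equicontinuous on the common support. Hence $\mathcal A_{\psi_n}v_n(x)\to0$. These functions are dominated by a multiple of $(1+|x|)^{-d}\in L^p$.

(ii) Repeated even reflection in the faces of $U$ extends $b|_U$ to a bounded $\tilde b$ with $[\tilde b]_{\mathbb R^d}\le C_d[b]_U$. Thus, for $v$ supported in $U$,
$$\|[b,\mathcal A_{\psi_n}]v\|_{L^p(U)}=\|[\tilde b,\mathcal A_{\psi_n}]v\|_{L^p(U)}\le C[b]_U\|v\|_p. \tag{3.4}$$
Outside $U$, apply (i) to $v_n$ and $bv_n$.

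(iii) Cut $v_n$ along a fine grid of cubes $I_j$, and let $U_j$ be the tripled cubes. By (i), the contribution of $I_j$ tends to zero outside $U_j$. The $U_j$ have bounded overlap, so (3.4) bounds the upper limit by $C\max_j[b]_{U_j}\sup_n\|v_n\|_p$. By compactness of the common support, this tends to zero with the mesh. **Q.E.D.**

**Lemma 3.** *Let $Q$ be hermitian, with $Q\lambda\cdot\lambda>0$ for all non-zero $\lambda\in\Lambda(\mathcal B,\zeta_0)$. Then there is $N\in\mathbb N$ such that*
$$Q\lambda\cdot\lambda+N|\mathbf p_n(B,\xi)\lambda|^2\ge0\qquad(\lambda\in\mathbb C^r)$$
*whenever $n\ge N$, $|\xi|\ge N$, ${\rm dist}_K(\omega_n\xi,\zeta_0)\le1/N$ and ${\rm dist}(B,\mathcal B)\le1/N$.*

*Dem.* Otherwise, for every $N$ there is a counterexample $(n_N,\xi_N,B_N,\lambda_N)$ with $|\lambda_N|=1$. Along a subsequence, $B_N\to B\in\mathcal B$, $\lambda_N\to\lambda$ and $\theta_{n_N}(|\xi_N|)\to\theta$. Writing $\zeta_0=(s,e)$, we have $(s,\theta)\in T$. In the limit $\mathbf p(B,\theta,e)\lambda=0$ and $Q\lambda\cdot\lambda\le0$, a contradiction. **Q.E.D.**

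## 4. Localisation principle

### The necessary condition

**Theorem 1. (localisation principle)** *Let $A\in L^\infty_{\rm loc}$, and let $\mu=M\,{\rm tr}\,\mu$ be the one-scale H-measure of a sequence of solutions.*

*(a) For ${\rm tr}\,\mu$-almost every $(x,\zeta)$ with $\eta_A(x)=0$, one has $M(x,\zeta)\in\mathcal C(\mathcal E(x),\zeta)$.*

*(b) If $(|u_n|^2)$ is locally equi-integrable, then $\sigma\ll dx$, and $M(x,\zeta)\in\mathcal C(\{A(x)\},\zeta)$ for ${\rm tr}\,\mu$-almost every $(x,\zeta)$.*

*Dem.* **I. Passage to one point.** Disintegrate ${\rm tr}\,\mu$ over $\sigma$ into probability measures $\pi_x$ on $K$, and put $\mu_x=M(x,\cdot)\pi_x$.

Fix a non-zero, non-negative, radially non-increasing $\phi\in C_c^\infty$ supported in the unit ball. For $x_0\in{\rm supp}\,\sigma$ and large $k$, let $\varphi_k$ be the multiple of $\phi(k(\cdot-x_0))$ with $\int\varphi_k^2\,d\sigma=1$. The measure $\varphi_k^2\sigma$ is an average of normalised restrictions of $\sigma$ to balls centred at $x_0$. The Lebesgue–Besicovitch theorem and the separability of $C(K)$ therefore give, for $\sigma$-almost every $x_0$,
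$$\int\varphi_k^2\psi\,d\mu\to\int\psi\,d\mu_{x_0}\quad(\psi\in C(K)),\qquad\int\varphi_k^2|A-A(x_0)|^2d\sigma\to0. \tag{4.1}$$
Fix such a point. In case (a) assume that $\eta_A(x_0)=0$, and put $\mathcal B=\mathcal E(x_0)$. In case (b) put $\mathcal B=\{A(x_0)\}$.

**II. Reduction to an inequality.** Take $Q$, $\zeta_0$ and $N$ as in Lemma 3, and let $V$ be the open ball of radius $1/N$ about $\zeta_0$. We claim that
$$\int\psi^2\,{\rm tr}(Q\,d\mu_{x_0})\ge0 \tag{4.2}$$
for every real $\psi\in\mathcal D(K)$ supported in $V$ with $|\psi|\le1$.

This claim implies the theorem. Indeed, it gives ${\rm tr}(QM(x_0,\cdot))\ge0$ $\pi_{x_0}$-almost everywhere on $V$. For each $Q$, countably many such balls cover all the points $\zeta_0$ to which Lemma 3 applies. So for $\pi_{x_0}$-almost every $\zeta$, we have ${\rm tr}(QM(x_0,\zeta))\ge0$ for all rational hermitian $Q$ positive on $\Lambda(\mathcal B,\zeta)\setminus\{0\}$.

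If $Q$ is merely non-negative there, approximate $Q+\delta I$ by rational matrices and let $\delta\to0$. The bipolar theorem now yields $M(x_0,\zeta)\in\mathcal C(\mathcal B,\zeta)$.

**III. Frozen coefficients.** Put $G_n(v)=\int Q\Psi_nv\cdot\Psi_nv\,dx$. Let $(z_n)$ be a local null sequence in $\Omega$, and let $B\in\mathcal B$. Lemma 3 and Plancherel's formula give $G_n(z_n)\ge-N\|\mathcal P_n^Bz_n\|^2-o(1)$, because the frequencies $|\xi|\le N$ are negligible. By (3.3),
$$G_n(z_n)\ge-2N\|\mathcal P_nz_n\|^2-2NC_0^2\big\||A-B|z_n\big\|^2-o(1). \tag{4.3}$$

For fixed $k$ put $v_n=\varphi_ku_n$. Then $\|v_n\|\to1$, and $\mathcal P_nv_n\to0$ by Lemma 1. By (2.1) and (4.1), the left hand side of (4.2) equals $\lim_k\lim_nG_n(v_n)$.

**IV. Case (b).** By the Dunford–Pettis theorem, $\sigma=g\,dx$ and $|u_n|^2\rightharpoonup g$ in $L^1_{\rm loc}$. Applying (4.3) with $z_n=v_n$ and $B=A(x_0)$, we get
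$$\lim_nG_n(v_n)\ge-2NC_0^2\int\varphi_k^2|A-A(x_0)|^2d\sigma.$$
Now (4.1) gives (4.2).

**V. Case (a).** Here $A$ need not be close to any constant near $x_0$, so we localise in its *range*. Fix $\tau>0$. Choose finitely many $B_j\in\mathcal B$ and bounded Lipschitz functions $\chi_j\ge0$ on $\mathbb B$ such that

* $\chi_j$ vanishes outside the ball of radius $\tau$ about $B_j$;
* $\sum_j\chi_j^2=1$ in a neighbourhood of $\mathcal B$.

Let $U_k$ be the cube of side $4/k$ centred at $x_0$, and put $\eta_k=[A]_{U_k}$, so that $\eta_k\to0$. For large $k$, the functions $b_j=\chi_j(A)$ satisfy $\sum_jb_j^2=1$ almost everywhere in $U_k$.

Below, $C$ may depend on $\tau$, $Q$ and $\psi$, but not on $k$. We have
$$\mathcal P_n(b_jv_n)=b_j\mathcal P_nv_n+\sum_\alpha[\mathcal A_{\Phi_{n,\alpha}},b_j](A^\alpha v_n).$$
Lemma 2(ii) therefore gives
$$\limsup_n\|\mathcal P_n(b_jv_n)\|\le C\eta_k,\qquad\limsup_n\|\Psi_n(b_jv_n)-b_j\Psi_nv_n\|\le C\eta_k.$$
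By Lemma 2(i), $\Psi_nv_n\to0$ outside $U_k$. Consequently, for large $k$,
$$\limsup_n\Big|G_n(v_n)-\sum_jG_n(b_jv_n)\Big|\le C\eta_k.$$

Apply (4.3) with $z_n=b_jv_n$ and $B=B_j$, and sum over $j$. Since $|A-B_j|b_j\le\tau b_j$ and $\sum_j\|b_jv_n\|^2=\|v_n\|^2$, we obtain
$$\lim_nG_n(v_n)\ge-2NC_0^2\tau^2-C\eta_k.$$
Letting $k\to\infty$, and then $\tau\to0$, proves (4.2). **Q.E.D.**

### The sufficient condition

No regularity of the coefficients is needed for the converse. We build the solutions from modulated plane waves.

**Lemma 4.** *Let $v_1,\dots,v_J\in L^2(\Omega;\mathbb C^r)$ have compact supports in $\Omega$ and vanish outside pairwise disjoint sets. Let $e_j\in S^{d-1}$, and let $\rho_{j,n}\to\infty$ be such that $(\omega_n\rho_{j,n},\theta_n(\rho_{j,n}))\to(s_j,\theta^j)$. Then*
$$u_n=\sum_jv_j\,e^{2\pi i\rho_{j,n}e_j\cdot x}$$
*is weakly null, and its one-scale H-measure is $\sum_j(v_j\otimes v_j)\,dx\times\delta_{(s_j,e_j)}$. Moreover, for $\varphi\in C_c(\Omega)$,*
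$$\lim_n\|\mathcal P_n(\varphi u_n)\|\le\|\varphi\|_\infty D,\qquad D^2:=\sum_j\|\mathbf p(A,\theta^j,e_j)v_j\|^2.$$

*Dem.* Weak convergence follows from the Riemann–Lebesgue lemma. Suppose that uniformly bounded symbols satisfy $\psi_n(\xi+\rho_ne)\to\psi_*$ for every $\xi$. By dominated convergence,
$$(\mathcal A_{\psi_n}-\psi_*)\big(v\,e^{2\pi i\rho_ne\cdot x}\big)\to0\qquad(v\in L^2).$$
For the $j$-th wave this applies to $\psi(\omega_n\cdot)$, with limit $\psi(s_j,e_j)$. By the gradient bound it also applies to $\Phi_{n,\alpha}$, with limit $\theta^j_{|\alpha|}(2\pi ie_j)^\alpha$. Both claims follow from Plancherel's formula, since products of different waves vanish. **Q.E.D.**

We call $D$ the *defect* of such a superposition.

**Theorem 2. (realisation)** *Let $A\in L^\infty_{\rm loc}$, assume (3.2), and let $\mu=M\,{\rm tr}\,\mu$ be a non-negative hermitian Radon measure on $\Omega\times K$.*

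*(a) If $M(x,\zeta)\in\mathcal C(\mathcal E(x),\zeta)$ almost everywhere, then $\mu$ is the one-scale H-measure of a sequence of solutions.*

*(b) If $\sigma=g\,dx$ and $M(x,\zeta)\in\mathcal C(\{A(x)\},\zeta)$ almost everywhere, then $\mu$ is the one-scale H-measure of a sequence of solutions with $|u_n|^2\le g$.*

*Dem.* **I. A diagonal argument.** Fix a countable dense family in $C(K)$ containing $1$. Fix also a countable family in $C_c^\infty(\Omega)$ with two properties. It approximates each element of $C_c(\Omega)$ uniformly, with supports in a common compact set, and it contains a function equal to $1$ on any given compact set. The products $\varphi_1\bar\varphi_2\psi$ of members of these families determine vague convergence of non-negative measures, which is therefore metrisable.

It suffices to find superpositions $(u_{k,n})_n$ as in Lemma 4 with measures $\mu_k\to\mu$ and defects $D_k\to0$. Indeed, choose increasing $n_k$ such that, for $n\ge n_k$ and the first $k$ test functions of each family:

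* the integrals in (2.1) for $u_{k,n}$ are within $1/k$ of their limits;
* $|\int\varphi u_{k,n}|\le1/k$;
* $\|\mathcal P_n(\varphi u_{k,n})\|\le\|\varphi\|_\infty D_k+1/k$.

Put $u_n=u_{k,n}$ for $n_k\le n<n_{k+1}$, and $u_n=0$ for $n<n_1$. The first property with $\psi=1$ shows that $(u_n)$ is bounded in $L^2_{\rm loc}$. By density and Lemma 1, it is a sequence of solutions with measure $\mu$.

**II. Case (a).** Consider the convex cone of finite sums
$$\sum_j\lambda_j\otimes\lambda_j\,\delta_{(x_j,\zeta_j)},\qquad\lambda_j\in\Lambda(\mathcal E(x_j),\zeta_j). \tag{4.4}$$
Let $Q(x,\zeta)$ be continuous, compactly supported and hermitian. If it is non-negative on all measures (4.4), then ${\rm tr}(QM)\ge0$ almost everywhere, so it is non-negative on $\mu$. By the Hahn–Banach theorem, $\mu$ lies in the vague closure of the cone. It remains to approximate a single measure (4.4).

Write $\zeta_j=(s_j,e_j)$. Choose $B_j\in\mathcal E(x_j)$ and $(s_j,\theta^j)\in T$ with $\mathbf p(B_j,\theta^j,e_j)\lambda_j=0$. For small $\delta>0$, take pairwise disjoint sets of positive measure
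$$E_j\subseteq\{y:|y-x_j|<\delta,\ |A(y)-B_j|<\delta\}.$$
By (3.2), Lemma 4 applies to $v_j=|E_j|^{-1/2}1_{E_j}\lambda_j$. The defect is at most $C_0\delta(\sum|\lambda_j|^2)^{1/2}$, and the resulting measure tends to (4.4) as $\delta\to0$.

**III. Case (b).** Let $(\Omega_k)$ be a compact exhaustion of $\Omega$. Fix $k$, and take $\delta\le1/k$ with $2C_0\delta\,\sigma(\Omega_k)^{1/2}\le1/k$. Divide $\Omega_k$ into finitely many Borel sets $E$ of diameter at most $\delta$, on each of which $A$ stays in a closed ball $\mathcal B_E$ of radius $\delta$. Discard those with $\sigma(E)=0$.

The measure $\mu_E=\mu(E\times\cdot)/\sigma(E)$ on $K$ lies in the closed convex hull of
$$\{\lambda\otimes\lambda\,\delta_\zeta:\ |\lambda|=1,\ \lambda\in\Lambda(\mathcal B_E,\zeta)\}.$$
This follows again by separation: if $Q(\zeta)\lambda\cdot\lambda\ge\gamma$ for all these pairs, then ${\rm tr}(QM)\ge\gamma$ almost everywhere on $E\times K$.

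Choose a convex combination $\sum_jt_j\lambda_j\otimes\lambda_j\,\delta_{\zeta_j}$ of such measures that is within $1/k$ of $\mu_E$ on the first $k$ test functions. As $\sigma$ has no atoms, $E$ splits into sets $E_j$ with $\sigma(E_j)=t_j\sigma(E)$.

Apply Lemma 4 to all the amplitudes $\sqrt g\,1_{E_j}\lambda_j$, with the corresponding $(s_j,\theta^j,e_j)$. Then $|u_{k,n}|^2\le g$ and
$$D_k\le2C_0\delta\,\sigma(\Omega_k)^{1/2}\le1/k.$$
Finally $\mu_k\to\mu$, because the oscillation of any $\varphi\in C_c(\Omega)$ on the sets $E$ tends to zero uniformly. **Q.E.D.**

Together, the two theorems give the exact description.

**Corollary 1.** *Assume (3.2).*

*(a) For $A\in L^\infty_{\rm loc}\cap{\rm VMO}_{\rm loc}$, the measures of sequences of solutions are precisely those with $M(x,\zeta)\in\mathcal C(\mathcal E(x),\zeta)$ almost everywhere.*

*(b) For any $A\in L^\infty_{\rm loc}$, the measures of sequences of solutions with $(|u_n|^2)$ locally equi-integrable are precisely those with $\sigma\ll dx$ and $M(x,\zeta)\in\mathcal C(\{A(x)\},\zeta)$ almost everywhere.*

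### Optimality of the assumption on the coefficients

One might hope that Corollary 1(a) holds for all bounded coefficients, perhaps with $\mathcal E(x)$ replaced by a larger set. The next theorem rules this out at every point excluded from Theorem 1(a). We say that a bounded sequence in $L^2$ *concentrates at* $x_0$ if it tends to zero in $L^2$ outside every neighbourhood of $x_0$. Such a sequence is weakly null.

**Theorem 3.** *Let $d\ge2$ and $m\ge1$, and let the $\kappa_{n,j}$ be scalars with $\kappa_{n,m}>0$, as in (2.2). Let $a\in L^\infty_{\rm loc}(\Omega;\mathbb R)$ satisfy $\eta_a(x_0)>0$. Then, for suitable $q$ and $r$, there are $B_0,B_1\in\mathbb B$ such that:*

*(i) $\mathbf p(B_0+bB_1,\theta,e)$ is injective for all $b\in\mathbb C$, all scalar $\theta\in\Theta$ and all $e\in S^{d-1}$;*

*(ii) for $A=B_0+aB_1$ there is a sequence of solutions which concentrates at $x_0$ and satisfies $\inf_n\|u_n\|>0$.*

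*Dem.* Changing $a$ outside a neighbourhood of $x_0$, we may take it bounded on $\mathbb R^d$; our solutions will be supported in that neighbourhood. Put
$$R_j=\mathcal A_{\xi_1\xi_j/|\xi|^2},\qquad X=i(R_2a-aR_2).$$
The operator $X$ is bounded and self-adjoint. By Lemma 2(i), the operators $R_j$ and $X$ preserve concentration at $x_0$.

**I. The commutator does not vanish at $x_0$.** Let $\Pi_\delta$ be multiplication by the indicator of the ball of radius $\delta$ about $x_0$. Put $\gamma=\lim_{\delta\to0}\|X\Pi_\delta\|$. We show that $\gamma>0$, by a local form of Uchiyama's argument.

Choose cubes $I_k$ of side $h_k$, shrinking to $x_0$, on which the mean oscillation of $a$ is at least $\eta_a(x_0)/2$. The kernel of $R_2$ is $\Gamma(z)=c_dz_1z_2|z|^{-d-2}$, with $c_d\ne0$. For $z_*=(1,1,0,\dots,0)$ and large $L$, put $I_k'=I_k-Lh_kz_*$ and $y_k=h_k^{-d/2}1_{I'_k}$.

For $x\in I_k$ and $y\in I_k'$ we have $\Gamma(x-y)=(Lh_k)^{-d}\Gamma(z_*)(1+O(1/L))$. Hence
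$$Xy_k(x)=i\Gamma(z_*)L^{-d}h_k^{-d/2}\big(a_{I_k'}-a(x)+O(\|a\|_\infty/L)\big)\qquad(x\in I_k).$$
The mean of $|a-a_{I_k'}|$ over $I_k$ is at least $\eta_a(x_0)/4$. For a fixed large $L$ it follows that $\inf_k\|Xy_k\|>0$, so $\gamma>0$.

**II. Approximate eigenvectors.** Take unit vectors $z_k=\Pi_{1/k}z_k$ with $\|Xz_k\|\to\gamma$. As $X^2z_k$ concentrates at $x_0$,
$$\limsup_k\|X^2z_k\|\le\gamma\|\Pi_\delta X\|=\gamma\|X\Pi_\delta\|\qquad(\delta>0).$$
Thus $\limsup\|X^2z_k\|\le\gamma^2$, while $\int X^2z_k\,\bar z_k\to\gamma^2$. Therefore $(X-\gamma)(X+\gamma)z_k\to0$.

One of the two vectors $(X\pm\gamma)z_k$ has norm at least $\gamma$. Along a subsequence we obtain $\gamma'\in\{\gamma,-\gamma\}$ and a sequence $(v_k)$ concentrating at $x_0$, with
$$\|v_k\|\ge\gamma,\qquad Xv_k-\gamma'v_k\to0.$$

**III. A first order system.** For $u=(v,W,Z)$ with values in $\mathbb C^{1+2d}$ put
$$\mathcal Lu=\Big({\rm div}\,W-\partial_1v,\ \ {\rm curl}\,W,\ \ {\rm div}\,Z-\partial_1(av),\ \ {\rm curl}\,Z,\ \ \nabla\big(iZ_2-iaW_2-\gamma'v\big)\Big).$$
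Replace $a$ by any constant $b\in\mathbb C$. On the kernel of the symbol at $e$, the first four blocks give $W=e_1v\,e$ and $Z=be_1v\,e$, where $e_1$ is the first component of $e$. The last block then gives $v=0$. So the symbol is injective.

On the other hand, the sequence
$$\tilde u_k=\big(v_k,\ (R_jv_k)_j,\ (R_j(av_k))_j\big)$$
annihilates the first four blocks. The last block equals $\nabla(Xv_k-\gamma'v_k)$. Hence $\mathcal L\tilde u_k\to0$ in $H^{-1}$.

Multiply $\tilde u_k$ by a fixed cut-off function equal to $1$ near $x_0$. This changes it by $o(1)$ in $L^2$, so these properties persist for large $k$. By the Rellich theorem, we then also have $\tilde u_k\to0$ in $H^{-1}$.

**IV. The prescribed order and scales.** Let $P_nu$ consist of the rows
$$\kappa_{n,m}\partial_\beta\mathcal Lu\quad(|\beta|=m-1),\qquad\kappa_{n,|\beta|}\partial_\beta u\quad(|\beta|<m).$$
Its coefficients are affine in $a$. If $\theta_m>0$, the first group of rows makes the symbol injective. Otherwise some $\theta_j$ with $j<m$ is positive, and the second group does so. This proves (i).

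Since $w_n\ge\kappa_{n,m}\langle\xi\rangle^m$,
$$\|\mathcal P_n\tilde u_k\|\le C\|\mathcal L\tilde u_k\|_{H^{-1}}+C\max_{j<m}\frac{\kappa_{n,j}}{\kappa_{n,m}}\,\|\tilde u_k\|_{H^{-1}}.$$
For $u_n=\tilde u_{k(n)}$, with $k(n)\to\infty$ fast enough, we get $\mathcal P_nu_n\to0$. As $\varphi u_n-\varphi(x_0)u_n\to0$ in $L^2$, Lemma 1 gives (ii). **Q.E.D.**

**Remark 1.** Theorem 1(a) is also sharp for $d=1$. Let $a$ be bounded and real with $\eta_a(x_0)>0$. For small $\tau>0$, the function $b=e^{i\tau a}$ satisfies $\eta_b(x_0)>0$. Let $\Pi_\pm$ be the projections to positive and negative frequencies.

Step I, with the kernel of the Hilbert transform, gives $(z_k)$ concentrating at $x_0$ with $[\Pi_+,b]z_k\not\to0$. For one choice of sign, $y_k=\Pi_\pm z_k$ then satisfies $\Pi_\mp(by_k)\not\to0$. The pairs $(y_k,by_k)$ solve $u^2=bu^1$, and along a subsequence their measure has $\mu^{11}\ne\mu^{22}$. Yet $M_{11}=M_{22}$ on all the cones.

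## 5. Some applications

### Localisation principles revisited

For system (2.2), with $c=\lim\varepsilon_n/\omega_n$, define $T_s\subseteq[0,\infty]$ by the following table.

| Regime | $T_s$ |
|---|---|
| $0<c<\infty$ | $\{cs\}$ |
| $c=0$ | $\{0\}$ for $s<\infty$, and $[0,\infty]$ for $s=\infty$ |
| $c=\infty$, $\varepsilon_n\to0$ | $\{\infty\}$ for $s>0$, and $[0,\infty]$ for $s=0$ |
| $\inf\varepsilon_n>0$ | $\{\infty\}$ |

Every bounded sequence $(\varepsilon_n)$ has a subsequence in one of these regimes.

**Corollary 2.** *Let $A_n\to A$ in $L^\infty_{\rm loc}$, with $A\in{\rm VMO}_{\rm loc}$. In each of the four regimes, $\mu$ is the one-scale H-measure of a weakly null sequence satisfying (2.2) if and only if, almost everywhere, $M(x,(s,e))$ is a finite sum of matrices $\lambda\otimes\lambda$ with*
$$\mathbf p_1(B,t,e)\lambda=0\quad\text{for some }B\in\mathcal E(x)\text{ and }t\in T_s.$$

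*Dem.* Here $\theta_n(\rho)=\vartheta(\varepsilon_n\langle\rho\rangle)$, where $\vartheta_j(t)=t^{j-l}/\sum_{i=l}^mt^{i-l}$ for $j\ge l$, and $\vartheta_j=0$ otherwise. The map $\vartheta$ is continuous on $[0,\infty]$, and $\mathbf p(B,\vartheta(t),e)$ is a positive multiple of $\mathbf p_1(B,t,e)$.

If $\rho_n\to\infty$ and $\omega_n\rho_n\to s$, then every accumulation point of $\varepsilon_n\langle\rho_n\rangle$ lies in $T_s$. The same holds along subsequences.

Conversely, each $t\in T_s$ is attained along the whole sequence. This is clear if $T_s$ is a single point. On the exceptional sphere take $\rho_n=t/\varepsilon_n$ for $0<t<\infty$. The endpoints $t=0$ and $t=\infty$ are attained, respectively,

* by $(\varepsilon_n\omega_n)^{-1/2}$ and $\varepsilon_n^{-2}$ if $c=0$;
* by $\varepsilon_n^{-1/2}$ and $(\varepsilon_n\omega_n)^{-1/2}$ if $c=\infty$.

Thus (3.2) holds with $T=\{(s,\vartheta(t)):t\in T_s\}$, and Corollary 1 applies. **Q.E.D.**

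If $A$ is continuous and $T_s=\{t\}$, the condition reads $\mathbf p_1(A(x),t,e)M=0$. So Corollary 2 contains Theorem I and supplies the condition on the missing spheres. It also shows that no further constraint exists.

**Example 2.** The function $a(x)=\sin\log\log(1/|x|)$ is in VMO near the origin, where its cluster set is $[-1,1]$. For the relation $u_n^2=au_n^1$, the cone at $x=0$ is generated by the matrices $(1,b)\otimes(1,b)$ with $|b|\le1$. It consists of the real non-negative matrices with $M_{22}\le M_{11}$.

### Compactness by compensation

The next result extends [2, Theorem 12] to VMO coefficients and several characteristic lengths, and adds the converse. Put $\Lambda_x=\bigcup_{\zeta\in K}\Lambda(\mathcal E(x),\zeta)$.

**Corollary 3.** *Let $A\in L^\infty_{\rm loc}\cap{\rm VMO}_{\rm loc}$, assume (3.2), and let $Q$ be a continuous hermitian matrix function on $\Omega$. The following are equivalent.*

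*(i) $Q(x)\lambda\cdot\lambda\ge0$ for all $x\in\Omega$ and $\lambda\in\Lambda_x$.*

*(ii) Whenever $u_n\rightharpoonup u$ in $L^2_{\rm loc}$ and $(w_n^{-1}\widehat{\varphi P_nu_n})$ is precompact in $L^2$ for each $\varphi\in C_c^\infty(\Omega)$, every vague accumulation point $\nu$ of $(Qu_n\cdot u_n)$ satisfies $\nu\ge Qu\cdot u$.*

*In particular, all such sequences converge strongly in $L^2_{\rm loc}$ if and only if $\Lambda_x=\{0\}$ for all $x$.*

*Dem.* Assume (i). By the Leibniz rule, $w_n^{-1}\widehat{\varphi P_nu}$ is a finite sum of fixed $L^2$ functions multiplied by bounded equicontinuous symbols. It is therefore precompact in $L^2$. So the same expression for $u_n-u$ is precompact. It also tends to zero pointwise, and hence in $L^2$.

Thus $(u_n-u)$ is a sequence of solutions. Pass to a subsequence giving both $\nu$ and a one-scale H-measure $\mu$ of $(u_n-u)$; this can only shrink $T$. For $0\le\varphi\in C_c(\Omega)$, Theorem 1 gives
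$$\int\varphi\,d\nu-\int\varphi\,Qu\cdot u\,dx=\int\varphi\,{\rm tr}(QM)\,d\,{\rm tr}\,\mu\ge0.$$

Conversely, let $\lambda\in\Lambda(\mathcal E(x),\zeta)$. Theorem 2 realises $\lambda\otimes\lambda\,\delta_{(x,\zeta)}$. For that sequence $u=0$ and $\nu=(Q(x)\lambda\cdot\lambda)\delta_x$, so (ii) implies (i). The last assertion is the case $Q=-I$. **Q.E.D.**

### Sequences in $L^p$

In the setting of [1], our argument yields strong microlocal convergence at every non-characteristic point. This includes points of the exceptional spheres and points where the coefficients are discontinuous.

**Theorem 4.** *Let $A\in L^\infty_{\rm loc}\cap{\rm VMO}_{\rm loc}$, and let $u_n\rightharpoonup0$ in $L^p_{\rm loc}$ satisfy (3.1) in $L^p$. Suppose that $\Lambda(\mathcal E(x_0),\zeta_0)=\{0\}$. Then $(x_0,\zeta_0)$ has a neighbourhood $U\times V$ such that $\Psi_n(\varphi u_n)\to0$ in $L^p$ for all $\varphi\in C_c^\infty(U)$ and all $\psi\in\mathcal D(K)$ supported in $V$.*

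*Dem.* Apply Lemma 3 with $Q=-I$ and $\mathcal B=\mathcal E(x_0)$. Let $V$ be the open ball of radius $1/N$ about $\zeta_0$, and let $\mathcal B'$ be the closed $1/N$-neighbourhood of $\mathcal B$. Choose a cube $U\ni x_0$ in which $A\in\mathcal B'$ almost everywhere.

Let $\chi$ be smooth, zero for $|\xi|\le N$ and one for large $|\xi|$. For $n\ge N$ and $B\in\mathcal B'$, the symbols
$$\chi(\xi)\psi(\omega_n\xi)\,\big((\mathbf p_n^*\mathbf p_n)^{-1}\mathbf p_n^*\big)(B,\xi)$$
form a Mikhlin family. Hence, for any local null sequence $(z_n)$ in $U$, with $C$ independent of $B\in\mathcal B'$,
$$\|\Psi_nz_n\|_p\le C\|\mathcal P_nz_n\|_p+C\big\||A-B|z_n\big\|_p+o(1).$$

Take $B_j\in\mathcal B'$ and $b_j=\chi_j(A)$ as in step V of Theorem 1, now with $\sum\chi_j^p=1$ near $\mathcal B'$. Use the inequality with $z_n=b_j\varphi u_n$ and $B=B_j$. Lemmata 1 and 2(iii) give
$$\|b_j\Psi_n(\varphi u_n)\|_p\le C\tau\|b_j\varphi u_n\|_p+o(1),$$
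with $C$ independent of $\tau$. Sum the $p$-th powers, use Lemma 2(i) outside $U$, and let $\tau\to0$. **Q.E.D.**

**Remark 2.** The finer information carried by the cones does not extend to all $p$. The following example adapts Schwartz's counterexample to spectral synthesis. Let $d\ge4$ and $p>2d/(d-3)$. Let $F$ be the Fourier transform of the surface measure of $S^{d-1}$, and put $G=-\frac12x\cdot\nabla F$. Both functions are $O(|x|^{-(d-3)/2})$, and so belong to $L^p$.

With $H_n=1+\varepsilon_n^2\Delta/4\pi^2$ and $\varepsilon_n\to0$, the weakly null sequence $u_n=\varepsilon_n^{-d/p}(G,F)(x/\varepsilon_n)$ solves
$$H_nu_n^1=u_n^2,\qquad H_nu_n^2=0.$$
On every kernel of the symbol $\lambda_2=0$. For sequences of solutions in $L^2$, Theorem 1 therefore forces $u_n^2\to0$. Here, however, $u_n^2\not\to0$ in $L^p_{\rm loc}$.

### Concluding remarks

For bounded VMO coefficients, the cones give a complete description of the one-scale H-measures of solutions. Outside this class the description survives for sequences which do not concentrate. Theorem 3 shows that, for general sequences, the kernels of the frozen symbols no longer control the measure.

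Our solutions satisfy the equations in the sense of (3.1), as in [2]. Exact solutions may obey additional propagation laws, which we have not studied. Weights which are anisotropic in $\xi$ are not covered either.

## References

1. N. Antonić, M. Erceg: *One-scale H-distributions and variants*, Results Math. **78** (2023); arXiv:2201.11431.
2. N. Antonić, M. Erceg, M. Lazar: *Localisation principle for one-scale H-measures*, J. Funct. Anal. **272** (2017) 3410–3454; arXiv:1504.03956.
3. N. Antonić, M. Mišur, D. Mitrović: *On compactness of commutators of multiplication and Fourier multiplier operators*, Mediterr. J. Math. **15** (2018).
4. F. Chiarenza, M. Frasca, P. Longo: *Interior $W^{2,p}$ estimates for non divergence elliptic equations with discontinuous coefficients*, Ricerche Mat. **40** (1991) 149–168.
5. R. R. Coifman, R. Rochberg, G. Weiss: *Factorization theorems for Hardy spaces in several variables*, Ann. of Math. **103** (1976) 611–635.
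6. P. Gérard: *Microlocal defect measures*, Comm. Partial Differential Equations **16** (1991) 1761–1794.
7. P. Gérard: *Mesures semi-classiques et ondes de Bloch*, Sém. EDP 1990–91, exp. XVI, École Polytechnique, 1991.
8. L. Grafakos: *Modern Fourier analysis*, third edition, Springer, 2014.
9. M. Lazar, D. Mitrović: *On the velocity averaging for equations with optimal heterogeneous rough coefficients*, arXiv:1310.4285.
10. S. Li, X. Su, Y. Zhu: *A compensated compactness theorem for pseudodifferential operators on vector bundles*, arXiv:2602.19078.
11. P.-L. Lions, T. Paul: *Sur les mesures de Wigner*, Rev. Mat. Iberoamericana **9** (1993) 553–618.
12. E. Yu. Panov: *Ultra-parabolic H-measures and compensated compactness*, Ann. Inst. H. Poincaré Anal. Non Linéaire **28** (2011) 47–62.
13. E. Yu. Panov: *On variants of H-measures and compensated compactness*, arXiv:1403.6345.
14. D. Sarason: *Functions of vanishing mean oscillation*, Trans. Amer. Math. Soc. **207** (1975) 391–405.
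15. E. M. Stein: *Harmonic analysis*, Princeton University Press, 1993.
16. L. Tartar: *Compensated compactness and applications to partial differential equations*, in Nonlinear analysis and mechanics: Heriot-Watt Symposium IV, Pitman, 1979, 136–212.
17. L. Tartar: *H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations*, Proc. Roy. Soc. Edinburgh **115A** (1990) 193–230.
18. L. Tartar: *The general theory of homogenization: A personalized introduction*, Springer, 2009.
19. L. Tartar: *Multi-scale H-measures*, Discrete Contin. Dyn. Syst. Ser. S **8** (2015) 77–90.
20. A. Uchiyama: *On the compactness of operators of Hankel type*, Tôhoku Math. J. **30** (1978) 163–171.
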